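\documentclass[leqno,11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fB}{\mathfrak B}
\newcommand{\tC}{\widetilde C}
\newcommand{\tg}{\widetilde g}
\newcommand{\tD}{\widetilde D}
\newcommand{\tO}{\widetilde{\mathcal O}}
\newcommand{\Jb}{\overline J}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ev}{ev}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{ThmLetter}{Theorem}
\renewcommand{\theThmLetter}{\Alph{ThmLetter}}
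\newtheorem{Ques}{Question}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\title{Maximal subbundles on integral curves and their local factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Hirschowitz's theorem on subbundles of a general vector bundle to integral curves with arbitrary singularities. When the subbundles of largest degree are finite in number, we count them by a Vafa--Intriligator formula with one factor for each singular point. The count is Holla's number on every locally planar curve. On a smoothable curve of arithmetic genus $g$, a general bundle of rank $r$ and critical degree has at most $r^g$ line subbundles of largest degree, with equality exactly when the curve is locally planar.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

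Let $E$ be a general vector bundle of rank $r$ and degree $d$ on a complex projective curve $C$ of genus $g\geq2$. Fix $0<k<r$ and put $s=r-k$. The subbundles of $E$ of rank $k$ and degree $e$ are expected to move in dimension
\[
D_e=kd-re-ks(g-1).
\]
We call $(r,d,k)$ \emph{critical} if $D_e=0$ for some integer $e$. On a smooth curve, Hirschowitz \cite{Hir88} proved that such subbundles exist exactly when $D_e\geq0$. In the critical case their number goes back to Segre \cite{Seg89}, who found $2^g$ in rank two. Holla \cite{Hol04} computed it in general. It is a number $m(r,d,k,g)$ that does not depend on the curve, and it equals $r^g$ for $k=1$ and for $k=r-1$.

On a singular curve a subsheaf of maximal degree need not be a subbundle, because its quotient may fail to be locally free. Ballico \cite{Bal01} bounded the degrees of such subsheaves, and Bhosle \cite{Bho06} proved Hirschowitz's theorem for irreducible nodal curves. Debnath \cite{Deb26} recently asked, for an arbitrary integral curve of arithmetic genus $g$, when a general bundle has finitely many maximal subbundles, whether there is a closed formula for their number, and whether that number is Holla's. He obtained Holla's number in the critical case for curves with a single ADE singularity, and in rank two for locally planar curves. We know of no count on a curve that is not locally planar.

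In this paper we treat all integral curves, smoothable or not. From now on $C$ is an integral projective curve of arithmetic genus $g\geq 2$ and geometric genus $\tg$.

\begin{ThmLetter}\label{thm:A}
If $F$ and $Q$ are general vector bundles on $C$, of any ranks and degrees, then $\Hom(F,Q)=0$ or $\Ext^1(F,Q)=0$. A general $E$ has a subbundle of rank $k$ and degree $e$ if and only if $D_e\geq0$, and then these subbundles form a smooth scheme of pure dimension $D_e$.
\end{ThmLetter}

So the subbundles of largest degree are finite in number exactly in the critical case. We denote their number by $N_C(r,d,k)$. To compute it we attach to each singular point $p$ a symmetric polynomial $P_p(x_1,\dots,x_k)$, which depends only on $r$, $k$ and the completed local ring at $p$ (Definition \ref{def:local}). For a set $\zeta=\{\zeta_1,\dots,\zeta_k\}$ of $k$ distinct $r$-th roots of unity, put
\[
\Pi(\zeta)=\zeta_1\cdots\zeta_k,\qquad J(\zeta)=r^k\,\Pi(\zeta)^{-1}\prod_{i\neq j}(\zeta_i-\zeta_j)^{-1}.
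\]

\begin{ThmLetter}\label{thm:B}
If $D_e=0$, then
\[
N_C(r,d,k)=(-1)^{(k-1)e}\sum_{\zeta}\Pi(\zeta)^{-d}\,J(\zeta)^{\tg-1}\prod_{p\in\operatorname{Sing}C}P_p(\zeta).
\]
For $k=1$ this equals $r^{\tg}\prod_p\deg X_p$, where $X_p$ is the cone of Definition \ref{def:local}.
\end{ThmLetter}

For smooth $C$ this is Holla's formula. At a point where $C$ looks like the $n$ coordinate axes of $\C^n$, the factor $P_p$ is a rectangular Schur polynomial (Example \ref{ex:nfold}). For instance, on a rational curve whose only singularity is of this kind, Segre's number $2^g$ becomes $g+1$. The next two results show that planarity is what decides whether the smooth picture survives.

\begin{ThmLetter}\label{thm:C}
\leavevmode
\begin{enumerate}
\item If $C$ is locally planar, the maximal degree of a rank $k$ subsheaf of a general $E$ is the largest $e$ with $D_e\geq0$. In the critical case every subsheaf of that degree is a subbundle, and $N_C(r,d,k)=m(r,d,k,g)$.
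\item If $C$ is not locally planar and $(r,d,r-1)$ is critical, then a general $E$ has a subsheaf of rank $r-1$ and maximal degree that is not a subbundle.
\end{enumerate}
\end{ThmLetter}

\begin{ThmLetter}\label{thm:D}
If $C$ is smoothable and $(r,d,k)$ is critical, then $N_C(r,d,k)\leq m(r,d,k,g)$. For $k=1$ and for $k=r-1$, the equality $N_C(r,d,k)=r^g$ holds if and only if $C$ is locally planar.
\end{ThmLetter}

We also determine the maximal degree of a subsheaf of rank $r-1$ on every integral curve (Theorem \ref{thm:corank}). It can exceed Hirschowitz's value by an arbitrarily large amount.

The strategy is to work on the normalization $\tC$. There a bundle on $C$ is described by its restriction to the conductor, and descending to $C$ becomes a condition on jets of a subbundle. The jet map is smooth, so this condition imposes its expected class on a Quot scheme of $\tC$, however complicated the torsion-free sheaves on $C$ may be.

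Part (1) of Theorem \ref{thm:C} follows Debnath's plan \cite[Propositions 4.1 and 5.1]{Deb26}. It combines Theorem \ref{thm:A} with a dimension bound that is a consequence of Rego's irreducibility theorem \cite{Reg82}, as remarked in \cite{Deb26}. For non-planar points we use families of sheaves of the kind that Rego \cite{Reg80} and Kleiman--Kleppe \cite{KK81} used to show that the compactified Jacobian is reducible; see also \cite{Kas12}.

\subsection*{Structure of the paper}
Theorem \ref{thm:A} is proved in Section \ref{sec:exist} and Theorem \ref{thm:B} in Section \ref{sec:count}. Section \ref{sec:planar} treats planar curves and the inequality of Theorem \ref{thm:D}. Section \ref{sec:rankone} studies quotients of rank one and completes Theorem \ref{thm:C}. Section \ref{sec:strict} completes Theorem \ref{thm:D}. Section \ref{sec:questions} lists what remains open, and Appendix \ref{app} contains two lifting lemmas.

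\subsection*{Notations}
We work over $\C$. The degree of a sheaf $F$ is $\chi(F)-\operatorname{rk}(F)\chi(\cO_C)$. A subbundle is a subsheaf with locally free quotient. A curve is \emph{locally planar} if its embedding dimension is at most two at every point.
\begin{itemize}
\item $\nu\colon\tC\to C$ is the normalization, $\tO=\nu_*\cO_{\tC}$, and $\delta=g-\tg=\sum_p\delta_p$.
\item $\fc$ is the conductor and $Z\subset\tC$ is the subscheme it defines. We put $A=\cO_C/\fc=\prod_pA_p$ and $B=\tO/\fc=\prod_pB_p$, so that $\dim B_p/A_p=\delta_p$.
\item $\tD_e=kd-re-ks(\tg-1)=D_e+ks\delta$.
\item $\Bun$ is the stack of bundles of rank $r$ and degree $d$ on $C$. It is smooth and irreducible of dimension $r^2(g-1)$ \cite[Lemma 3.1]{Deb26}. ``General'' means lying in a dense open substack.
\item $\Jb^m$ is the projective scheme of rank one torsion-free sheaves of degree $m$ \cite{AK80}, and $\Jb^m_r$ is the open subset of those that are locally generated by $r$ elements.
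\end{itemize}
Dimension counts on a stack of bundles are made on a smooth chart of finite type. On such a chart the degrees of subsheaves of rank $k$ are bounded above.

\section{Existence of subbundles}\label{sec:exist}

We use the following consequence of Lemma \ref{lem:quot} throughout. Let $\mathcal T$ be a locally closed substack of torsion-free sheaves of rank $s$ and degree $d-e$, of pure dimension $s^2(g-1)+\varepsilon$. Then the stack of surjections $E\to Q$ with $E\in\Bun$ and $Q\in\mathcal T$ is empty or has pure dimension
\begin{equation}\label{eq:dim}
\dim\Bun+D_e+\varepsilon .
\end{equation}

To prove Theorem \ref{thm:A} we keep the curve fixed and degenerate a line bundle until it comes from a much simpler curve.

\begin{Lem}\label{lem:borel}
Suppose that $C$ is singular. Then some line bundle on $\tC$ has a direct image that is a limit of line bundles of degree zero on $C$. The same holds for some line bundle on a partial normalization $C_1\to C$ whose only singularity is a node or an ordinary cusp.
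\end{Lem}

\begin{proof}
Let $W$ be the closure of the orbit $B^\times\cdot A$ in the Grassmannian of subspaces of $B$ of codimension $\delta$. Its points are $A$-submodules of $B$, so they give a flat family of sheaves $\fc\subset M\subset\tO$. The points of the open orbit are line bundles of degree zero.

Let $C_M=\operatorname{Spec}\mathcal End(M)$. The stabilizer of $M$ is the group of units of $\mathcal End(M)/\fc$, so the orbit of $M$ has dimension $p_a(C_M)-\tg$. The fixed points are ideals of $B$. There are finitely many of them, and they are direct images of line bundles on $\tC$.

Each orbit is an affine algebraic group. Hence the boundary of an orbit of dimension $j\geq1$ is nonempty and has pure dimension $j-1$. If $j\geq2$ the boundary is infinite, so it contains a point that is not fixed. By descending induction, $W$ contains an orbit of dimension one and a fixed point.

If $M$ lies in an orbit of dimension one, then $C_1=C_M$ has a single singular point, which is a node or an ordinary cusp. At such a point a rank one torsion-free module is free or isomorphic to the normalization. Since $\mathcal End(M)=\cO_{C_1}$, the sheaf $M$ is invertible on $C_1$.
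\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Call a pair $(F,Q)$ \emph{non-special} if $\Hom(F,Q)$ or $\Ext^1(F,Q)$ vanishes. This is an open condition, so one pair with the given ranks and degrees suffices. On a smooth curve of genus at least two such a pair exists by Hirschowitz's theorem \cite{Hir88}; see \cite[Theorem 1.2]{RT99}.

On an integral curve of arithmetic genus one there are stable vector bundles of every coprime rank and degree \cite{Ati57,BK06}. Take $F$ and $Q$ to be direct sums of copies of such bundles. If their slopes differ, the pair is non-special by semistability and Serre duality. If the slopes agree, take $F=F_0^{\oplus a}$ and $Q=(F_0\otimes L)^{\oplus b}$ with $L\in\Pic^0$ general. The stable bundles $F_0$ and $F_0\otimes L$ have different determinants, so $\Hom(F,Q)=0$.

Now let $C$ be singular. Put $C'=\tC$ if $\tg\geq1$, and $C'=C_1$ if $\tg=0$. Let $\pi\colon C'\to C$ be the projection and let $L'$ be the line bundle of Lemma \ref{lem:borel}. A bundle on $C'$ is trivial near the preimage of $\operatorname{Sing}C$, so it is a pullback from $C$. By the cases above, we can choose $F$ and $Q$ of the given ranks and degrees so that $(\pi^*F,\pi^*Q\otimes L')$ is non-special. We have
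\[
H^i(C,F^\vee\otimes Q\otimes\pi_*L')=H^i(C',\pi^*F^\vee\otimes\pi^*Q\otimes L').
\]
By semicontinuity, $(F,Q\otimes L)$ is non-special for some line bundle $L$ of degree zero. This proves the first assertion.

By Lemma \ref{lem:quot}, the stack of pairs formed by a bundle and a subbundle of degree $e$ is smooth of dimension $\dim\Bun+D_e$. It does not dominate $\Bun$ if $D_e<0$. If $D_e\geq0$, take $F$ and $Q$ general of ranks $k,s$ and degrees $e,d-e$. Then $\chi(F^\vee\otimes Q)=D_e\geq0$, so $\Ext^1(F,Q)=0$. The projection to $\Bun$ is therefore smooth at $F\subset F\oplus Q$, hence dominant. Generic smoothness finishes the proof.
\end{proof}

In particular, when $D_e=0$, every subbundle $F$ of degree $e$ of a general $E$ satisfies
\begin{equation}\label{eq:etale}
\Hom(F,E/F)=\Ext^1(F,E/F)=0.
\end{equation}

\section{The local factors and the counting formula}\label{sec:count}

Let $\fB$ be the smooth irreducible stack of pairs $(V,\tau)$, where $V$ is a bundle of rank $r$ and degree $d$ on $\tC$ and $\tau\colon V|_Z\to B^r$ is an isomorphism. The preimage $E\subset\nu_*V$ of $A^r$ is a vector bundle on $C$ with $\nu^*E=V$. This makes $\fB$ a $\GL_r(A)$-torsor over $\Bun$.

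Let $\Gr_k(B^r)$ be the smooth variety of direct summands of $B^r$ of rank $k$. A subbundle $S\subset V$ has a \emph{jet} $\tau(S|_Z)\in\Gr_k(B^r)$. Extension of scalars identifies $\Gr_k(A^r)$ with a $\GL_r(A)$-orbit in $\Gr_k(B^r)$, of codimension $ks\delta$. The map $F\mapsto\nu^*F$ preserves degrees and gives a bijection
\begin{equation}\label{eq:descent}
\{\text{subbundles of }E\}\longleftrightarrow\{\text{subbundles of }V\text{ with jet in }\Gr_k(A^r)\}.
\end{equation}

Put $H=\Hom_B(B^k,B^r)$ and $\Gamma=\GL_k(B)$. The split injections form an open subset of $H$, which is a $\Gamma$-torsor over $\Gr_k(B^r)$. For an irreducible locally closed $Y\subset\Gr_k(B^r)$ of codimension $c$, let $\widehat Y\subset H$ be the closure of the preimage of $Y$. Its equivariant class for the constant subgroup $\GL_k(\C)\subset\Gamma$ is a symmetric polynomial $P_Y(x_1,\dots,x_k)$ of degree $c$. Here the $x_i$ are the Chern roots of the dual of the standard representation.

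\begin{Def}\label{def:local}
For a singular point $p$, let $X_p\subset\Hom(B_p^k,B_p^r)$ be the closure of
\[
\{\varphi u:\ \varphi\in\Hom(A_p^k,A_p^r),\ u\in\GL_k(B_p)\}.
\]
The \emph{local factor} $P_p$ is the $\GL_k(\C)$-equivariant class of $X_p$. It has degree $ks\delta_p$.
\end{Def}

For $Y=\Gr_k(A^r)$ we have $\widehat Y=\prod_pX_p$, and hence $P_Y=\prod_pP_p$. For $k=1$ every $\widehat Y$ is a cone, and $P_Y=(\deg\widehat Y)\,x_1^c$.

Let $\Quot_e(V)$ be the Quot scheme of all subsheaves $S\subset V$ of rank $k$ and degree $e$. Restriction to $Z$ defines a morphism $\ev\colon\Quot_e(V)\to[H/\Gamma]$. We evaluate symmetric polynomials on the Chern roots of the restriction of the dual universal subsheaf to a point of $\tC$. The resulting cohomology classes do not depend on the point.

\begin{Prop}\label{prop:jets}
Fix $Y$ and $e$, and let $(V,\tau)$ be general. Then $\Quot_e(V)$ is empty or smooth of dimension $\tD_e$. The closed subset $\Sigma=\ev^{-1}(\widehat Y)$ is empty or of pure dimension $\tD_e-c$, and its class is $P_Y$. The subbundles with jet in $Y$ are dense in $\Sigma$.
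\end{Prop}

\begin{proof}
Let $T\to\fB$ be a smooth chart and let $\mathcal Q\to T$ be the relative Quot scheme. By Lemma \ref{lem:jets}, $\mathcal Q$ is smooth of dimension $\dim T+\tD_e$, and $\ev\colon\mathcal Q\to[H/\Gamma]$ is smooth.

Let $Y'\subset\widehat Y$ be the preimage of the smooth locus of $Y$. Then $\ev^{-1}(\widehat Y)$ has pure codimension $c$ in $\mathcal Q$, its open subset $\ev^{-1}(Y')$ is smooth, and the complement of that subset has larger codimension. By generic smoothness, the same statements hold in a general fibre of $\mathcal Q\to T$, and that fibre is smooth. So $\Sigma$ represents the pullback of the $\Gamma$-equivariant class of $\widehat Y$, with all multiplicities equal to one. The group $\Gamma$ retracts onto a product of copies of $\GL_k(\C)$, one for each point of $Z$. The corresponding bundles on $\Quot_e(V)$ have the same Chern classes, so this pullback is $P_Y$.

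Suppose that $S\in\ev^{-1}(Y')$ is not a subbundle. Its saturation $S'$ has the same jet and has degree $e+j$ with $j\geq1$. By the first part, such $S'$ move in dimension at most $\tD_e-rj-c$. For fixed $S'$, the choice of $S$ adds $kj<rj$ parameters. Hence these $S$ contain no component of $\Sigma$.
\end{proof}

The integrals that we need are given by the Vafa--Intriligator formula. For any $V$ of rank $r$ and degree $d$ on $\tC$, and any homogeneous symmetric polynomial $P$ of degree $\tD_e$,
\begin{equation}\label{eq:VI}
\int_{[\Quot_e(V)]^{\mathrm{vir}}}P=(-1)^{(k-1)e}\sum_\zeta P(\zeta)\,\Pi(\zeta)^{-d}J(\zeta)^{\tg-1}.
\end{equation}
For trivial $V$ this is proved in \cite{MO07}. The general case follows in the standard way, compare \cite{Hol04}. Both sides are unchanged when $V$ is deformed or twisted by a line bundle. If $V\subset V'$ has colength one, then $\Quot_e(V)$ is cut out in $\Quot_e(V')$ by a section of the dual universal subsheaf at a point, which multiplies the integrand by $x_1\cdots x_k$. For $k=1$ the formula reads
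\begin{equation}\label{eq:VI1}
\int x_1^{\tD_e}=r^{\tg}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Apply Proposition \ref{prop:jets} to $Y=\Gr_k(A^r)$. Since $D_e=0$, we have $c=ks\delta=\tD_e$. Thus $\Sigma$ is finite and consists of the subbundles with jet in $Y$. By \eqref{eq:descent} it has $N_C(r,d,k)$ points. The Quot scheme has its expected dimension, so its virtual class is its fundamental class. The result follows from \eqref{eq:VI} and \eqref{eq:VI1}.
\end{proof}

\begin{Ex}\label{ex:nfold}
Suppose that $C$ is analytically the union of the $n$ coordinate axes of $\C^n$ at $p$. Then $A_p=\C$, $B_p=\C^n$ and $\delta_p=n-1$. The cone $X_p$ consists of the $r\times nk$ matrices of rank at most $k$. By the Thom--Porteous formula \cite[Theorem 14.4]{Ful98}, $P_p$ is the Schur polynomial of the rectangle with $(n-1)k$ rows of length $s$, evaluated on $n$ copies of $x_1,\dots,x_k$.

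If $p$ is the only singular point and $(r,d,1)$ is critical, we obtain
\[
N_C(r,d,1)=r^{\tg}\binom{n+r-2}{r-1}.
\]
For a node this is $r^g$. For $r=2$ and $\tg=0$ it is $n=g+1$.
\end{Ex}

\section{Planar curves and their smoothings}\label{sec:planar}

We first bound the locus of sheaves that are not locally free. The bound follows from \cite{Reg82}, but the proof is short enough to include.

\begin{Lem}\label{lem:boundary}
If $C$ is locally planar, the torsion-free sheaves of rank $s$ and given degree that are not locally free form a stack of dimension at most $s^2(g-1)-1$.
\end{Lem}

\begin{proof}
Let $\mathcal T$ be an open substack of finite type of this stack, and let $L$ be a line bundle of large degree. Since $C$ is Gorenstein, every $Q\in\mathcal T$ has $\Ext^1(Q,L)=0$, and a general map $Q\to L^{\oplus s}$ is injective. Let $\ell$ be the length of its cokernel. By Serre duality, $\Hom(Q,L^{\oplus s})$ has dimension $s\ell-s^2(g-1)$. So the length $\ell$ quotients of $L^{\oplus s}$ with kernel in $\mathcal T$ form a family of dimension $\dim\mathcal T+s\ell-s^2(g-1)$.

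Each of these quotients has a singular point in its support. On a smooth surface, the length $j\geq1$ quotients of $\cO^{\oplus s}$ supported at one given point form a variety of dimension $sj-1$ \cite{EL99}. On the smooth locus of $C$, quotients of length $j$ move in dimension $sj$. Hence our family has dimension at most $s\ell-1$.
\end{proof}

A \emph{smoothing} of $C$ is a flat projective family $\cC\to\Delta$ over a smooth connected curve, with $\cC_0=C$ and all other fibres smooth. We say that $C$ is \emph{smoothable} if one exists. Locally planar curves are smoothable \cite[\S29]{Har10}.

Given a smoothing, the relative stack of bundles is smooth over $\Delta$. Choose a smooth irreducible chart $T$ of it with nonempty fibre $T_0$ over $0$, and a general point $t_0\in T_0$, corresponding to a bundle $E$. In the critical case, let $\mathcal Q\to T$ be the relative Quot scheme of subsheaves of rank $k$ and degree $e$, where $D_e=0$.

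\begin{Prop}\label{prop:ineq}
We have $N_C(r,d,k)\leq m(r,d,k,g)$. Equality holds if every point of $\mathcal Q_{t_0}$ is a subbundle. The inequality is strict if $\mathcal Q_{t_0}$ has a point $q$ that is not a subbundle, such that every analytic neighbourhood of $q$ maps onto a neighbourhood of $t_0$.
\end{Prop}

\begin{proof}
By \eqref{eq:etale}, the projective morphism $\mathcal Q\to T$ is \'etale at the $N=N_C(r,d,k)$ subbundles of $E$. So every fibre near $t_0$ has at least $N$ points. Under the first hypothesis it has exactly $N$, and under the second it has at least $N+1$. There are points $t$ arbitrarily close to $t_0$ that represent a general bundle on a smooth curve. For these, $\mathcal Q_t$ has $m(r,d,k,g)$ points \cite[Proposition 4.1 and Theorem 4.2]{Hol04}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}(1)]
By Lemma \ref{lem:boundary} and \eqref{eq:dim}, a general $E$ has no saturated subsheaf with $D_e<0$, and those with $D_e=0$ are subbundles. A subsheaf of maximal degree is saturated. Theorem \ref{thm:A} then gives the maximal degree, and Proposition \ref{prop:ineq} gives the count.
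\end{proof}

\section{Quotients of rank one}\label{sec:rankone}

In this section $k=r-1$ and $m=d-e$. We show that every family of rank one sheaves allowed by the dimension count occurs among the quotients of a general bundle.

\begin{Prop}\label{prop:occur}
Let $W\subset\Jb^m_r$ be an irreducible locally closed subset that is invariant under $\Pic^0(C)$. A general $E$ has a quotient in $W$ if and only if $D_e+\dim W-g\geq0$. In that case these quotients move in dimension $D_e+\dim W-g$.
\end{Prop}

\begin{proof}
Let $\mathfrak X$ be the stack of surjections $E\to Q$ with $Q\in W$. It is nonempty. Indeed, for $L$ sufficiently negative a general map $L^{\oplus r}\to Q$ is surjective, and elementary modifications along the kernel at a smooth point adjust the degree of the source. By \eqref{eq:dim}, $\mathfrak X$ has pure dimension $\dim\Bun+D_e+\dim W-g$. It remains to prove that $\mathfrak X$ dominates $\Bun$ when $D_e+\dim W-g\geq0$.

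Let $E$ come from $(V,\tau)\in\fB$. Torsion-free quotients $Q$ of $E$ of rank one correspond bijectively to line bundle quotients $\widetilde Q$ of $V$. Here $\widetilde Q$ is $\nu^*Q$ modulo torsion, and $Q$ is the image of $E$ in $\nu_*\widetilde Q$. Let $y\in\Gr_1(B^r)$ be the jet of the line subbundle $\widetilde Q^\vee\subset V^\vee$.

The sheaf $Q$ is the preimage in $\nu_*\widetilde Q$ of the image of $A^r$ in $\widetilde Q|_Z$. So $y$ determines the stalks of $Q$ up to isomorphism, and it determines $\deg Q-\deg\widetilde Q$. Locally isomorphic rank one torsion-free sheaves of the same degree differ by an element of $\Pic^0(C)$. Therefore, for each of the finitely many possible values of $\deg\widetilde Q$, the condition $Q\in W$ says that $y$ lies in a certain constructible set.

Cut these sets into irreducible locally closed pieces. Let $Y$ be a piece of codimension $c$, and let $\tD$ be the expected dimension of the corresponding Quot scheme of $V^\vee$. By Lemma \ref{lem:jets}, the part of $\mathfrak X\times_{\Bun}\fB$ defined by $Y$ is empty or has dimension $\dim\fB+\tD-c$. Hence some piece satisfies
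\[
\tD-c=D_e+\dim W-g\geq0.
\]
For this piece, \eqref{eq:VI1} gives $\int x_1^{\tD-c}P_Y=r^{\tg}\deg\widehat Y>0$. By Proposition \ref{prop:jets}, a general $V^\vee$ has a line subbundle with jet in $Y$.
\end{proof}

Put $\varepsilon_r(C)=\dim\Jb^m_r-g$. This is a nonnegative integer that does not depend on $m$. The irreducible components of $\Jb^m_r$ are invariant under $\Pic^0(C)$, and every torsion-free rank one quotient of $E$ is locally generated by $r$ elements. Proposition \ref{prop:occur} therefore gives the following.

\begin{Thm}\label{thm:corank}
On any integral curve, the maximal degree of a subsheaf of rank $r-1$ of a general $E$ is the largest $e$ with $D_e+\varepsilon_r(C)\geq0$. The subsheaves of that degree move in dimension $D_e+\varepsilon_r(C)$. \qed
\end{Thm}

\begin{Ex}
Let the only singularity of $C$ be the $n$ coordinate axes. A rank one sheaf is given by a line bundle $\widetilde Q$ and a subspace of $\widetilde Q|_Z\cong\C^n$ that lies in no coordinate hyperplane. The dimension $j$ of this subspace is the number of local generators. These Grassmannians are the counterpart of those found in the Hilbert schemes of points of such curves in \cite{RS25}. The sheaves with $j$ generators move in dimension $\tg+j(n-j)$, so
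\[
\varepsilon_r(C)=\max_{1\leq j\leq\min\{r,n\}}j(n-j)-(n-1).
\]
For $r=2$ and $n\geq3$ this is $n-3$. In the critical case, a general bundle of rank two then has finitely many maximal subsheaves for $n=3$, and a one-dimensional family of them for $n=4$. For $n\geq5$ the maximal degree exceeds Hirschowitz's value by $\lfloor(n-3)/2\rfloor$, and no maximal subsheaf is a subbundle.
\end{Ex}

We now construct a large family of sheaves at any non-planar point $p$. Put $\ell=1$ if $C$ is not Gorenstein at $p$, and $\ell=2$ if it is. Let $\mathbf P_p$ be the variety of subsheaves $K\subset\omega_C$ such that $\omega_C/K$ has length $\ell$ and is supported at $p$.

In the first case $\mathbf P_p$ is the projective space of hyperplanes in the fibre of $\omega_C$ at $p$. In the second it is the projectivized tangent space of $C$ at $p$. In both cases $\dim\mathbf P_p\geq\ell$. Put $Q_K=\mathcal Hom(K,\omega_C)\supset\cO_C$. By duality, $Q_K$ determines $K$, and $Q_K/\cO_C$ is cyclic of length $\ell$.

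\begin{Lem}\label{lem:family}
Let $\mathcal S\subset\mathbf P_p$ be an irreducible subvariety of dimension at least $\ell$. The set of sheaves $Q_K\otimes L$, with $K\in\mathcal S$ and $L\in\Pic^{m-\ell}(C)$, contains an irreducible, locally closed, $\Pic^0(C)$-invariant subset $W\subset\Jb^m_2$ of dimension at least $g$ that contains no line bundle.
\end{Lem}

\begin{proof}
The stalk of $Q_K$ at $p$ is generated by $1$ and one further element. We claim that $Q_K\subset\tO$ for all but finitely many $K$. We work at $p$, with maximal ideal $\fm$, and let $I$ be the annihilator of $\omega_C/K$. It is not principal, because $p$ is not planar. Hence $Q_KI\subset\fm$.

If $\ell=1$, then $I=\fm$. If $\ell=2$, then $I$ is a hyperplane in $\fm$ containing $\fm^2$. In that case $I\tO=\fm\tO$, unless $I$ is the hyperplane of functions of non-minimal order along one of the branches. So, with finitely many exceptions, $Q_K\,\fm\tO\subset\fm\tO$. As $\fm\tO$ is invertible over $\tO$, the claim follows. Remove the exceptions from $\mathcal S$.

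An invertible sheaf between $\cO_C$ and $\tO$ is locally generated by a unit of $\tO$, so it has colength $\delta$ in $\tO$. Since $Q_K$ has colength $\delta-\ell$, it is not invertible.

We may assume that $m=\ell$. Consider the map $\Pic^0(C)\times\mathcal S\to\Jb^\ell$, and suppose that $Q_K\otimes L\cong Q_{K_0}$. Pulling back to $\tC$ shows that $\nu^*L$ is trivial. The isomorphism then identifies $L\subset Q_K\otimes L$ with the preimage in $\tO$ of $uA$, for a unit $u\in B^\times$ that lies in $Q_{K_0}/\fc$. The class of $u$ modulo $A^\times$ determines $L$ and $K$. These classes move in dimension $\dim(Q_{K_0}/\fc)-\dim A=\ell$.

The map is equivariant, so all its fibres have dimension at most $\ell$. Its image has dimension at least $g+\dim\mathcal S-\ell\geq g$. Take $W$ to be the interior of the image in its closure.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}(2)]
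Let $D_e=0$. By Lemma \ref{lem:family} and Proposition \ref{prop:occur}, a general $E$ has a subsheaf of degree $e$ whose quotient is not invertible. If $e$ is the maximal degree, we are done. If the maximal degree is larger, then no subsheaf of that degree is a subbundle, by Theorem \ref{thm:A}.
\end{proof}

\section{The strict inequality}\label{sec:strict}

Let $\cC\to\Delta$ be a smoothing and let $p\in C$ be a non-planar point, with $\ell$ and $\mathbf P_p$ as above. We show that a family as in Lemma \ref{lem:family} consists of limits of line bundles on the smooth fibres. Let $R$ be the closure, in the relative Quot scheme of length $\ell$ quotients of $\omega_{\cC/\Delta}$, of the part lying over $\Delta\setminus\{0\}$.

\begin{Lem}\label{lem:limits}
We have $\dim(R\cap\mathbf P_p)\geq\ell$.
\end{Lem}

\begin{proof}
The surface $\cC$ is Cohen--Macaulay with isolated singularities, so it is normal.

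Suppose first that $\ell=1$. Then $R\to\cC$ is projective and birational, and its fibre over $p$ is $R\cap\mathbf P_p$. If this fibre were finite, the map would be an isomorphism near $p$. The torsion-free rank one sheaf $\omega_{\cC/\Delta}$ would then have an invertible quotient near $p$, and would itself be invertible. This is impossible, because $C$ is not Gorenstein at $p$.

Suppose now that $\ell=2$. Near $p$ the points of $R$ are subschemes of length two of the fibres. Embed the analytic germ $(\cC,p)$ in $\C^n\times\Delta$, where $n\geq3$ is the embedding dimension of $C$ at $p$. Assume that $R\cap\mathbf P_p\subset\mathbb P^{n-1}$ has dimension at most one. A general linear projection $\C^n\to\C^2$ then has a projectivized kernel that misses this set. It induces a finite map of germs $\pi\colon(\cC,p)\to\C^2\times\Delta$.

The subschemes contracted by $\pi$ form a closed subset, and $R$ is proper over the relative symmetric square. So no point of $R$ supported near $p$ is contracted. This applies to every length two subscheme of a fibre of $\cC\setminus\{p\}$ near $p$. Therefore $\pi$ is an embedding away from $p$.

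The image of $\pi$ is thus a hypersurface in a smooth threefold with at most an isolated singularity, so it is normal. Being finite and birational, $\pi$ is an isomorphism onto its image. Then $(C,p)$ embeds in $\C^2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
The inequality is Proposition \ref{prop:ineq}, and equality for locally planar curves is Theorem \ref{thm:C}(1). Dualizing $E$ exchanges $k=1$ and $k=r-1$. So it remains to prove strict inequality when $k=r-1$ and $C$ has a non-planar point $p$.

Let $\mathcal Z$ be the closure of the degree $m=d-e$ Picard varieties of the smooth fibres in the relative compactified Jacobian. It is irreducible of dimension $g+1$, and $\mathcal Z_0$ has dimension $g$.

By Lemma \ref{lem:limits}, there is an irreducible $\mathcal S\subset R\cap\mathbf P_p$ of dimension at least $\ell$. For flat families of torsion-free sheaves, $\mathcal Hom(-,\omega_{\cC/\Delta})$ commutes with base change \cite[\S1]{AK80}. So each $Q_K$ with $K\in\mathcal S$ is a limit of line bundles on smooth fibres. Line bundles on $C$ extend to $\cC$ after an \'etale base change. Hence the set $W$ given by Lemma \ref{lem:family} is contained in $\mathcal Z_0$.

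Use the notation of Proposition \ref{prop:ineq}, and let $\mathcal Q'\subset\mathcal Q$ be the locus of torsion-free quotients that lie in $\mathcal Z$. By Lemma \ref{lem:quot} and $D_e=0$, it has pure dimension $\dim T$. By \eqref{eq:dim} applied to $\mathcal Z_0$, its fibre over the general point $t_0\in T_0$ is finite. By Proposition \ref{prop:occur}, this fibre contains a quotient $q$ that lies in $W$ and is therefore not invertible.

Since $T$ is smooth and $\mathcal Q'\to T$ is quasi-finite at $q$, with source and target of the same dimension, the map is open at $q$. Proposition \ref{prop:ineq} now gives $N_C(r,d,r-1)<r^g$.
\end{proof}

\section{Further questions}\label{sec:questions}

Theorems \ref{thm:A} and \ref{thm:B} hold on every integral curve, but our comparison with Holla's number uses a smoothing. For line subbundles, Theorem \ref{thm:B} reduces the comparison to a local question that we have not settled.

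\begin{Ques}
Let $k=1$. Does every reduced curve singularity, smoothable or not, satisfy $\deg X_p\leq r^{\delta_p}$, with equality only if it is planar?
\end{Ques}

We proved that planarity is necessary only for the extreme values of $k$. Those proofs use the positivity in \eqref{eq:VI1}.

\begin{Ques}
For $1<k<r-1$ and $C$ smoothable, does $N_C(r,d,k)=m(r,d,k,g)$ force $C$ to be locally planar?
\end{Ques}

\appendix

\section{Two lifting lemmas}\label{app}

Both proofs glue local lifts over a cover by two affine open sets, so no cocycle condition arises. We use that a vector bundle on an affine scheme lifts along a small extension, uniquely up to an isomorphism that reduces to the identity. For a single curve, the first lemma is \cite[Lemma 3.4]{Deb26}.

\begin{Lem}\label{lem:quot}
Consider a flat projective family of integral curves of arithmetic genus $g$. Let $\mathfrak X$ be the stack of surjections $E\to Q$ on its fibres, where $E$ is locally free of rank $r$ and degree $d$, and $Q$ is torsion-free of rank $s$ and degree $d-e$. The morphism from $\mathfrak X$ to the stack of the sheaves $Q$ is smooth of relative dimension
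\[
kd-re+rk(g-1)=(r^2-s^2)(g-1)+D_e.
\]
\end{Lem}

\begin{proof}
Let $E\to Q$ be defined over a local Artin ring, and let $Q'$ be a flat lift of $Q$ along a small extension. Cover the curve by two affine open sets whose intersection contains no singular point. On each of them, lift $E$ and lift the map by projectivity. The lifted maps are surjective by Nakayama's lemma.

On the intersection $Q'$ is locally free, so both lifts are split surjections with locally free kernels. They are therefore isomorphic over $Q'$, compatibly with the given data, and they glue. If $F$ is the kernel on the closed fibre, the relative dimension is $-\chi(E^\vee\otimes F)$. Riemann--Roch gives the stated value.
\end{proof}

\begin{Lem}\label{lem:jets}
Let $T\to\fB$ be a smooth chart and let $\mathcal Q\to T$ be the relative Quot scheme of subsheaves of rank $k$ and degree $e$. Then $\ev\colon\mathcal Q\to[H/\Gamma]$ is smooth, and $\mathcal Q$ is smooth of dimension $\dim T+\tD_e$.
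\end{Lem}

\begin{proof}
It suffices to prove smoothness of $\ev$ on the stack of triples $(V,\tau,\varphi\colon S\to V)$. Let such a triple be given over a local Artin ring, together with a lift of the matrix of $\varphi|_Z$ along a small extension.

Let $\Omega\subset\tC$ be a nonempty finite set that contains $Z$ and all points where $\varphi$ is not a split injection. Choose an affine open $U\supset\Omega$ on which $S$ and $V$ have trivializations extending the given ones on $Z$. On $U$, lift the matrix of $\varphi$ so that it has the prescribed restriction to $Z$. On $U'=\tC\setminus\Omega$, lift the bundles and $\varphi$ arbitrarily. On $U\cap U'$ both lifts are split injections, so they are isomorphic compatibly with the given data. Gluing gives the required lift.

Hence $\ev$ is smooth, and so is $\mathcal Q$. The map $\mathcal End(V)\to\mathcal Hom(S,V/S)$ has torsion cokernel, so it is surjective on $H^1$. Thus the tangent space of $T$ surjects onto $\Ext^1(S,V/S)$, and the tangent space of $\mathcal Q$ has dimension $\dim T+\chi(S^\vee\otimes V/S)=\dim T+\tD_e$.
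\end{proof}

\end{document}
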